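# Permutoric promotion beyond paths: cycles, graphs of maximum degree two, and type D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant, Madhukara and Thomas determined the orbit structure of every permutoric promotion operator on a path. We do this for every graph of maximum degree at most two. On cycles the orbits are classified by pairs of cyclic orderings and pairs of binary words. On disjoint unions of paths we obtain a cyclic sieving theorem. On the Dynkin diagram $D_n$ we reduce every permutoric promotion operator to a binary shift register, and we find all orbits when there are two or three cyclic descents.

## 1. Introduction

Let $G$ be a simple graph with $n\ge3$ vertices. A *labeling* is a bijection $\sigma:V(G)\to\mathbb Z/n$. The toggle $\tau_i$ swaps the labels $i$ and $i+1$ unless they lie on adjacent vertices. For a bijection $\pi:[n]\to\mathbb Z/n$, *permutoric promotion* is $\mathrm{TPro}_\pi=\tau_{\pi(n)}\cdots\tau_{\pi(1)}$.

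Throughout, $d$ is the number of cyclic descents of $\pi^{-1}$, and $e=n-d$. For every graph, the conjugacy class of $\mathrm{TPro}_\pi$ as a permutation of the labelings depends only on $\{d,e\}$ [DMT, Lemma 2.3]. So it suffices to study
$$T=\tau_n\tau_{n-1}\cdots\tau_{d+1}\,\tau_1\tau_2\cdots\tau_d .$$

### Previous results

The main theorem of Defant, Madhukara and Thomas [DMT, Theorem 1.3] concerns the path. There $T$ has order $de$ and exhibits cyclic sieving with the polynomial
$$n\,(d-1)!\,(e-1)!\,[e]_{z^d}{n-1\brack d-1}_z .$$

More is known for $d=1$, which is *toric promotion*. Defant [D] treated forests. Adams, Defant and Striker [ADS] treated cycles, as well as a variant with refractions. Seekamp [S] treated certain bridge sums and corona products of trees and complete graphs.

For $2\le d\le n-2$, I know of no result that goes beyond the path. The authors of [DMT, §8] ask about other trees, even for $d=2$, and suggest starting with $D_n$.

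### New results

Write $\operatorname{per}w$ for the least positive rotation that fixes a word $w$. For $r\ge2$, a *gap word* of length $r$ and *degree* $a$ is a word in $\{1,\dots,r-1\}^r$ with sum $ar$ whose $r$ partial sums are distinct modulo $r$. It lists the successive differences of a cyclic ordering of $\mathbb Z/r$ with $a$ cyclic descents. The possible degrees are $1,\dots,r-1$.

A *code* $(\gamma,\delta,R,L)$ consists of:

- gap words $\gamma,\delta$ of lengths $d,e$ and of any degrees $a,b$;
- binary words $R,L$ of lengths $p=a+b$ and $q=n-p$, with $u$ and $u'$ ones respectively, where $u+u'=d$.

Let $\kappa$ be the least positive common multiple of $\operatorname{per}R$ and $\operatorname{per}L$ for which the integer
$$\xi=\kappa\left(\frac{u'}q-\frac up\right)\tag{1}$$
is divisible by both $\operatorname{per}\gamma$ and $\operatorname{per}\delta$. Put
$$N=\kappa\left(\frac{bu}{p}+\frac{(e-b)u'}{q}\right).\tag{2}$$

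**Theorem 1 (cycles).** Let $G$ be the $n$-cycle, and let $d,e\ge2$. The number of orbits of $T$ of size $s$ is $\sum n/\kappa$, summed over the codes with $N=s$. Every orbit has size at most $n^5$, but the order of $T$ is divisible by $\operatorname{lcm}(1,2,\dots,\max(d,e)-1)$.

For example, for $n=5$ and $d=2$ there are ten orbits of each of the sizes $1$, $4$ and $7$.

**Theorem 2 (unions of paths).** Let $G$ be a disjoint union of paths with $n_1,\dots,n_r$ vertices. Let $\rho$ be a permutation of cycle type $(n_1,\dots,n_r)$, acting on the $d$-subsets of $[n]$. Each $\rho$-orbit of size $P$ contributes
$$(d-1)!\,(e-1)!\,\gcd(n,dP)\quad\text{orbits of $T$ of size}\quad \frac{deP}{\gcd(n,dP)},$$
and these are all the orbits.

Put $\ell=\operatorname{lcm}(d,e)$, $\mu=\operatorname{lcm}(n_1,\dots,n_r)$ and $\nu=n/\gcd(n,d)$. Then $T^k$ has exactly $\mathcal F(\exp(2\pi ik/\ell\mu))$ fixed points, where
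$$\mathcal F(z)=\frac{d!\,e!}{\ell}\,[\ell]_{z^\mu}\sum_{d_1+\dots+d_r=d}\ \prod_{c=1}^r{n_c\brack d_c}_{z^{\nu\mu/n_c}} .$$

The case $r=1$ is equivalent to the main theorem of [DMT].

**Theorem 3 (maximum degree two).** Let $G$ have maximum degree at most two, and let $1\le d\le n-1$. A labeling is encoded by data attached to the components $K$ of $G$, and its $T$-orbit has size
$$\operatorname*{lcm}_K\ \frac{|eI_K+dJ_K|}{\gcd(n,\,I_K-J_K)},$$
where $(I_K,J_K)$ is given by the table in Section 5.

Let $D_n$ have vertices $1,\dots,n$ and edges $\{1,3\}$, $\{2,3\}$ and $\{v,v+1\}$ for $3\le v<n$. Consider pairs $(w,\eta)$, where $w\in\{0,1\}^n$ has $d$ ones and $\eta\in\{0,1\}$. Define a permutation $M$ of these pairs in two steps.

1. If $w_1\ne w_4$ and $(w_2,w_3,\eta)$ is $(0,1,0)$ or $(1,0,1)$, complement these three bits.
2. Move the first letter of $w$ to the end.

**Theorem 4 (type D).** Let $G=D_n$ with $n\ge5$, and let $2\le d\le e$.

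**(a)** Each $M$-orbit of size $P$ contributes $\frac n2(d-1)!(e-1)!$ orbits of $T$ of size $deP/n$, and these are all the orbits.

**(b)** For $d=2$, the order of $T$ is $4(n-2)$, and the orbits are as follows.

| size | $4(n-2)$ | $2(n-2)$ | $n-2$ |
|---|---|---|---|
| number, divided by $n(n-3)!$ | $1$ | $\lfloor (n-5)/2\rfloor$ | $1$ if $n$ is even, else $0$ |

**(c)** For $d=3$ and $n\ge7$, the order of $T$ is $12(n-3)$, and the orbits are as follows.

| size | $12(n-3)$ | $6(n-3)$ | $3(n-3)$ | $n-3$ |
|---|---|---|---|---|
| number, divided by $2n(n-4)!$ | $1$ | $n-7$ | $1+\lfloor (n-7)(n-8)/6\rfloor$ | $1$ if $3$ divides $n$, else $0$ |

**(d)** The order of $T$ is divisible by every odd positive integer at most $d/2+1$.

For $d\ge4$, part (a) is a reduction, not a closed enumeration. Part (d) shows that the order grows at least exponentially in $d$. Arbitrary trees remain open.

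**Sources of ideas.** Our stones are the coins of [DMT], but we also track the identities of the unoccupied places. Gap words appear for $d=1$ in [ADS]. Lemma 2.3 below is a form of the standard conjugation of Coxeter elements used in [SW] and [DMR]. Lemma 4.1 is in the spirit of the recombination of [EP].

## 2. An action of $\mathbb Z^2$

In this section $G$ is arbitrary.

Take $n$ *tokens*: $d$ *stones* named by $\mathbb Z/d$, and $e$ *holes* named by $\mathbb Z/e$. A *placement* puts one token on each vertex. The *test* $t_{ij}$ exchanges stone $i$ and hole $j$ if they are adjacent, and otherwise does nothing. Tests with no token in common commute.

An *event* is an element $(i,j)$ of $\mathbb Z^2/\mathbb Z(d,-e)$. It stands for performing $t_{ij}$ at time $i/d+j/e$, so each test occurs once per unit of time. Order the events by the image of the product order on $\mathbb Z^2$. Time strictly increases along this order, and events that share a token are comparable. Hence incomparable events commute. In particular, simultaneous events commute.

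A *trajectory* is a right-continuous function from $\mathbb R$ to placements that evolves by these events. The group $\mathbb Z^2$ acts on trajectories. In $(I,J)\omega$, stone $i$ and hole $j$ sit at time $t$ where stone $i+I$ and hole $j+J$ sit in $\omega$ at time $t+I/d+J/e$. The element $(d,-e)$ acts trivially. The element $(d,0)$ advances time by one unit, and we call this map $\Phi$.

Let $\operatorname{cyc}$ be the map that adds $1$ to all labels.

**Proposition 2.1.** There is a bijection between trajectories and labelings under which $(1,1)$ acts as $T$ and $(1,0)$ acts as $\operatorname{cyc}\tau_{n-1}\cdots\tau_d$.

*Proof.* A *cut* is an order ideal of events that contains all sufficiently early events and no sufficiently late ones. A trajectory has a well-defined placement at each cut $Z$: start at a sufficiently early time, and perform the remaining events of $Z$ along any linear extension. For fixed $Z$, this is a bijection from trajectories to placements. The placement of $(I,J)\omega$ at $Z$ is that of $\omega$ at $Z+(I,J)$, with stone names lowered by $I$ and hole names lowered by $J$.

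Take the ideal generated by $(d,0)=(0,e)$:
$$Z=\{(i,j):1\le i\le d,\ j\le0\}=\{(i,j):i\le0,\ 1\le j\le e\}.$$
On placements at $Z$, the element $(0,1)$ performs $t_{11},\dots,t_{d1}$ and then lowers the hole names by one. The element $(1,0)$ performs $t_{11},\dots,t_{1e}$ and then lowers the stone names by one.

Let $s_i$ and $h_j$ be the vertices carrying stone $i$ and hole $j$. Identify the placement with the labeling $\sigma$ given by
$$\sigma^{-1}(1)\cdots\sigma^{-1}(n)=s_d\cdots s_1\,h_1\cdots h_e.$$
A toggle acting on consecutive letters $s_ih_j$ replaces them by $h_j's_i'$, where primes denote positions after $t_{ij}$. This holds whether or not the two vertices are adjacent. Therefore $(0,1)$ acts as $\operatorname{cyc}^{-1}\tau_1\cdots\tau_d$, and $(1,0)$ acts as $\operatorname{cyc}\tau_{n-1}\cdots\tau_d$. Their product is $T$, because $\operatorname{cyc}\tau_i\operatorname{cyc}^{-1}=\tau_{i+1}$. ∎

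Tokens never leave their components. A trajectory on $G$ is thus a family of trajectories on the components whose token sets partition the tokens. The group $\mathbb Z^2$ also acts on the trajectories on one component, with the token set allowed to vary. The stabilizer of a trajectory is the intersection of the stabilizers of its restrictions to the components.

**Lemma 2.2.** Suppose a stabilizer has basis $(d,-e),(I,J)$. Modulo this stabilizer, the orders of $(1,1)$ and $(1,0)$ are respectively
$$\frac{|eI+dJ|}{\gcd(n,I-J)}\qquad\text{and}\qquad\frac{|eI+dJ|}{\gcd(e,J)}.$$
In particular, if a trajectory has $\Phi$-period $P$ and its stabilizer lies in $d\mathbb Z\times e\mathbb Z$, then its $T$-orbit has size $deP/\gcd(n,dP)$.

*Proof.* The quotient of $\mathbb Z^2$ by the stabilizer has order $|eI+dJ|$. Its further quotients by $(1,1)$ and by $(1,0)$ have orders $\gcd(n,I-J)$ and $\gcd(e,J)$. In the last assertion we may take $(I,J)=(dP,0)$. ∎

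Let $Y$ be a set of placements, on $G$ or on a component, that is closed under all tests. Two tokens of the same kind are *rivals* if, in some placement in $Y$, they are adjacent to a common token of the other kind.

Give the stones and holes *phases* $\alpha_i,\beta_j\in\mathbb R/\mathbb Z$, and perform $t_{ij}$ at all times congruent to $\alpha_i+\beta_j$. Call the phases *admissible* if rivals have different phases. The original phases $i/d$ and $j/e$ are admissible.

**Lemma 2.3.** The conjugacy class of the time-one map on $Y$ is constant along any continuous path of admissible phases.

*Proof.* If distinct stones $i,i'$ are not rivals, then $t_{ij}$ and $t_{i'j}$ have disjoint supports in $Y$, so they commute. The same holds for holes. Thus simultaneous tests commute when the phases are admissible.

Changing the starting time conjugates the time-one map, so we may start at a time when no test occurs. A small change of phases then only reorders tests that were simultaneous. Hence the conjugacy class is locally constant. ∎

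## 3. Paths

The *pattern* of a placement has a $1$ at each stone and a $0$ at each hole. On a path, tests preserve the left-to-right order of the stones, and also that of the holes.

**Lemma 3.1.** On a path component with $m$ vertices, fix the ordered list of its $d'$ stones and the ordered list of its holes. On the corresponding trajectories, $\Phi$ is conjugate to rotation of the binary words of length $m$ with $d'$ ones.

*Proof.* These placements are determined by their patterns. Rivals are consecutive in their list, and the set of phases in which consecutive tokens have different phases is connected. By Lemma 2.3, we may give the $x$th stone the phase $x\varepsilon$ and the $y$th hole the phase $y\varepsilon$, for small $\varepsilon>0$.

When these two tokens are adjacent, they occupy vertices $x+y-1$ and $x+y$. So the tests at time $v\varepsilon$ together swap letters $v-1$ and $v$ of the pattern. Doing this for $v=2,\dots,m$ moves the first letter to the end. ∎

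Here the tests are the toggles on order ideals of a product of two chains, and the resulting rotation is the one studied in [SW].

*Proof of Theorem 2.* Fix the number of stones on each component. There are then $d!\,e!$ choices of the ordered lists. By Lemma 3.1, $\Phi$ is conjugate to $d!\,e!$ copies of $\rho$ acting on $d$-subsets.

On a component that contains a stone, the name of the leftmost stone is constant in time, and $(I,J)$ lowers it by $I$. The same argument applies to holes. Hence every stabilizer lies in $d\mathbb Z\times e\mathbb Z$. Lemma 2.2 gives the orbit sizes, and dividing $d!\,e!\,P$ by the size gives the multiplicities.

It also follows that $T^k$ has no fixed points unless $\ell\mid k$. If $\ell\nmid k$, the factor $[\ell]_{z^\mu}$ vanishes at the stated root of unity.

Since $\ell/d+\ell/e=\nu$, we have $T^{\ell j}=\Phi^{\nu j}$. By [RSW], the number of $d_c$-subsets of $\mathbb Z/n_c$ fixed by rotation through $\nu j$ is ${n_c\brack d_c}_z$ evaluated at $z=\exp(2\pi i\nu j/n_c)$. This proves the formula for $k=\ell j$. ∎

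When $r=1$, a binary necklace of period $P$ corresponds to a cyclic composition of $n$ into $d$ parts with period $k=dP/n$. It contributes $n(d-1)!(e-1)!$ orbits of size $ek$, which is the orbit structure found in [DMT].

## 4. Cycles

Let $K$ be a cycle component with vertex set $\mathbb Z/m$, carrying $d'\ge2$ stones and $e'\ge2$ holes. The phases now wind around the cycle, so the deformation used in Lemma 3.1 is unavailable. We instead unroll the cycle and retime entire trajectories.

### 4.1. Histories

A *configuration* fills the sites $v\in\mathbb Z$ with stones indexed by $x\in\mathbb Z$ and holes indexed by $y\in\mathbb Z$, each kind in increasing order, subject to two conditions:

- translation by $m$ sites raises stone indices by $d'$ and hole indices by $e'$;
- if $x$ and $y$ index the last stone and the last hole at sites $\le v$, then $x+y=v$.

When stone $x$ and hole $y$ are adjacent, they occupy sites $x+y-1$ and $x+y$. The pattern determines the indices up to a shift $(x,y)\mapsto(x+\zeta,y-\zeta)$ with $\zeta\in\mathbb Z$.

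Put $h(x,y)=1$ if stone $x$ lies to the right of hole $y$, and $h(x,y)=0$ otherwise. This identifies configurations with the nonconstant functions $h:\mathbb Z^2\to\{0,1\}$ that are weakly increasing in $x$, weakly decreasing in $y$, and invariant under translation by $(d',e')$. Indeed, such a function takes both values in every row and every column. It therefore defines an interleaving, and the second condition fixes the sites.

Monotonicity gives
$$\max\{h(x-1,y),h(x,y+1)\}\le h(x,y)\le\min\{h(x+1,y),h(x,y-1)\}.\tag{3}$$
Stone $x$ and hole $y$ are adjacent exactly when the two bounds differ. Exchanging them complements $h(x,y)$.

For an integer $0<p<m$, a *timetable of degree $p$* is a function $\theta:\mathbb Z^2\to\mathbb R$ such that:

- $\theta$ takes finitely many values modulo $1$;
- raising $x$ or $y$ by one increases $\theta$ by an amount in $(0,1)$;
- $\theta(x+d',y+e')=\theta(x,y)+p$.

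A *$\theta$-run* is a right-continuous evolution $(h_t)_{t\in\mathbb R}$ of configurations in which stone $x$ and hole $y$ are tested at the times $\theta(x,y)+\mathbb Z$. Neighboring points of $\mathbb Z^2$ are never tested simultaneously, so this is well defined.

A *history of degree $p$* is a nonconstant function $H:\mathbb Z^3\to\{0,1\}$ satisfying $H(x+d',y+e',k-p)=H(x,y,k)$ and
$$\begin{aligned}\min\{H(x,y,k-1),H(x,y,k)\}&=\max\{H(x-1,y,k),\,H(x,y+1,k-1)\},\\ \max\{H(x,y,k-1),H(x,y,k)\}&=\min\{H(x+1,y,k-1),\,H(x,y-1,k)\}.\end{aligned}\tag{4}$$
This definition does not involve a timetable.

**Lemma 4.1.** For every timetable $\theta$ of degree $p$, the formula
$$h_t(x,y)=H\bigl(x,y,\lfloor t-\theta(x,y)\rfloor\bigr)$$
gives a bijection between histories of degree $p$ and $\theta$-runs.

*Proof.* At time $\theta(x,y)+k$, the current values at the four neighbors of $(x,y)$ are the four values on the right of (4). Thus (4) says that the old and new values at $(x,y)$ both obey (3), and that they differ exactly when the bounds differ. This is the rule for a test. The periodicity conditions on $h$ and $H$ also correspond. So every run gives a history.

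Conversely, let $H$ be a history, and define $h_t$ by the formula. The monotonicity inequality between two neighboring values holds after the most recent update of either one. Hence every $h_t$ is monotone. If some $h_t$ were constant, the bounds in (3) would agree everywhere, and nothing could change at the next or previous test time. By induction $H$ would be constant. Therefore $(h_t)$ is a run. ∎

### 4.2. Classifying histories

Put $q=m-p$. We use the timetable $\theta_0(x,y)=p(x+y)/m$, under which the dynamics becomes free motion.

**Lemma 4.2.** Histories of degree $p$ correspond bijectively to triples $(R,L,X_0)$. Here $X_0\in\mathbb Z$, and $R,L$ are bi-infinite binary sequences with $R_{k+p}=R_k$, $L_{l+q}=L_l$ and
$$R_1+\dots+R_p+L_1+\dots+L_q=d'.$$
Define $\xi_0=0$ and $\xi_k-\xi_{k-1}=L_k-R_k$ for $k\in\mathbb Z$. Then the translated history $H(\cdot+\zeta,\cdot-\zeta,\cdot+k)$ corresponds to
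$$(R_{\cdot+k},\ L_{\cdot+k},\ X_0+\xi_k-\zeta).\tag{5}$$

*Proof.* By Lemma 4.1 it suffices to classify $\theta_0$-runs. In such a run, letters $v-1$ and $v$ of the pattern are swapped at each time $pv/m+k$, whatever their values. Call this swap the *gate* $(k,l)$, where $l=k+v$.

The letter that leaves this gate to the right next meets gate $(k,l+1)$, and moves right again. The letter that leaves to the left next meets gate $(k+1,l)$, and moves left again. So the right-moving letter at gate $(k,l)$ depends only on $k$; call it $R_{k+1}$. The left-moving letter depends only on $l$; call it $L_l$.

At any time, each term of $R$ and each term of $L$ occupies exactly one site. Translation by $m$ sites sends gate $(k,l)$ to gate $(k-p,l+q)$. Hence the patterns are $m$-periodic with $d'$ ones per period exactly when $R$ and $L$ satisfy the stated conditions.

It remains to specify the indices. Let $X(k,l)$ be the index of the last stone at sites $\le l-k$ at the time of gate $(k,l)$. The value $X_0=X(0,0)$ is arbitrary, and it fixes all indices. Site $l-k$ holds $L_l$ just before that gate and $R_{k+1}$ just after it. Therefore
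$$X(k,l)=X(k,l-1)+L_l,\qquad X(k+1,l)=X(k,l)-R_{k+1},$$
and so $X(k,k)=X_0+\xi_k$.

The translated history is the same run advanced by $k$ units of time, with stone indices lowered by $\zeta$. This gives (5). ∎

### 4.3. Restoring the names

Lift a trajectory on $K$ to $\mathbb Z$, and index its tokens as above. Choose integers $f(x)$ congruent modulo $d$ to the name of stone $x$, and integers $g(y)$ congruent modulo $e$ to the name of hole $y$, such that
$$\gamma_x=f(x)-f(x-1)\in\{1,\dots,d-1\},\qquad \delta_y=g(y)-g(y-1)\in\{1,\dots,e-1\}.$$
Then $f(x+d')=f(x)+ad$ and $g(y+e')=g(y)+be$, with $1\le a<d'$ and $1\le b<e'$. We regard $\gamma$ and $\delta$ as words of lengths $d'$ and $e'$.

The lifted trajectory is a run for the timetable
$$\theta(x,y)=f(x)/d+g(y)/e,$$
which has degree $p=a+b$. So it is described by a triple $(f,g,H)$. Conversely, any such $f,g$ and any history of degree $a+b$ give a periodic run, and hence a trajectory on $K$.

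The only choices made were the indexing and the lifts of the names. The other descriptions of the same trajectory are therefore exactly
$$\bigl(f(\cdot+\zeta)+id,\ \ g(\cdot-\zeta)+je,\ \ H(\cdot+\zeta,\cdot-\zeta,\cdot+i+j)\bigr),\qquad \zeta,i,j\in\mathbb Z.$$
By (5), we may require $X_0=0$. Trajectories then correspond to quadruples $(f,g,R,L)$ modulo the identifications
$$(f,g,R,L)\sim\bigl(f(\cdot+\xi_k)+id,\ g(\cdot-\xi_k)+je,\ R_{\cdot+k},\ L_{\cdot+k}\bigr),\qquad k=i+j.\tag{6}$$

The element $(I,J)$ replaces $f,g$ by $f-I,g-J$. It shifts the timetable and the run by the same amount of time, so it leaves $H$ unchanged.

**Proposition 4.3.** The $\mathbb Z^2$-orbits of these trajectories correspond to the orbits of
$$\Psi(\gamma,\delta,R,L)=(\gamma_{\cdot+\xi_1},\ \delta_{\cdot-\xi_1},\ R_{\cdot+1},\ L_{\cdot+1}),\qquad \xi_1=L_1-R_1.$$
Define $u,u',\kappa,\xi$ as in (1), with $q=m-p$. Then the $\Psi$-orbit has size $\kappa$, and the stabilizer of the trajectory has basis
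$$(d,-e),\qquad\left(\kappa d+\frac{\xi ad}{d'},\ -\frac{\xi be}{e'}\right).$$

*Proof.* Taking the quotient by $\mathbb Z^2$ forgets the additive constants in $f$ and $g$. The identifications (6) then become the powers of $\Psi$.

The power $\Psi^k$ fixes $R$ and $L$ exactly when $k$ is a common period of both. In that case $\xi_k=k(u'/q-u/p)$. It also fixes $\gamma$ and $\delta$ exactly when $\xi_k$ is a common period of those words. So the $\Psi$-orbit has size $\kappa$.

For $k\in\kappa\mathbb Z$, we have $f(\cdot+\xi_k)=f+\xi_kad/d'$ and $g(\cdot-\xi_k)=g-\xi_kbe/e'$. Substituting in (6) gives the stabilizer. ∎

*Proof of Theorem 1.* Now $m=n$, $d'=d$ and $e'=e$. The quadruples $(\gamma,\delta,R,L)$ are exactly the codes.

The number $\kappa u'/q$ is an integer, since it counts the ones in $\kappa$ consecutive letters of $L$. Using $p=a+b$, $p+q=n$ and $u+u'=d$, we get
$$(\kappa d+\xi a,\,-\xi b)-\frac{\kappa u'}q\,(d,-e)=(N,N).$$
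So the stabilizer has basis $(d,-e),(N,N)$. Its index is $nN$, and $(1,1)$ has order $N$ modulo it. Each $\Psi$-orbit, which consists of $\kappa$ codes, therefore gives exactly $n$ orbits of $T$, all of size $N$.

Since $\kappa$ divides $depq$, we have $N\le de\,(buq+(e-b)u'p)\le n^5$.

Finally, take $a=d-1$ and any $1\le b<e$. Then $p\ge d$, so we may take $u=d$ and $u'=0$. The orbit size $N=b\cdot(\kappa u/p)$ is a multiple of $b$. The symmetry between $d$ and $e$ completes the proof. ∎

**Remark.** The sum in Theorem 1 requires only the numbers of words with given periods. For binary words these follow from binomial coefficients by Möbius inversion.

For gap words of length $r=st$ and degree $a$, count those whose period divides $s$. The first $s$ entries sum to $as$. The partial sums are distinct modulo $r$ exactly when $\gcd(a,t)=1$ and the first $s$ of them are distinct modulo $s$. So the count is $0$ unless $\gcd(a,t)=1$. In that case it is $1$ for $s=1$. For $s\ge2$, reducing the entries modulo $s$ shows that it is the coefficient of $z^a$ in
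$$E_s(z)\,(1+z+\dots+z^{t-1})^s,$$
where $E_s$ is the Eulerian polynomial that counts gap words of length $s$ by degree. See [Z] for related enumerations.

## 5. All graphs of maximum degree two

Let a component $K$ have $m$ vertices and carry $d'$ stones and $e'$ holes. For a path, let $P$ be the period of the word attached to the trajectory by Lemma 3.1. For a cycle, use the notation of Section 4.3. The word $\gamma$ and its degree $a$ are defined whenever $d'\ge2$, and $\delta$ and $b$ whenever $e'\ge2$.

| component $K$ | $(I_K,J_K)$ |
|---|---|
| no holes | $(0,1)$ |
| no stones | $(1,0)$ |
| path with $d',e'\ge1$ | $(dP,\ 0)$ |
| cycle with $d'=1$ | $(0,\ mbe\operatorname{per}(\delta)/e')$ |
| cycle with $e'=1$ | $(mad\operatorname{per}(\gamma)/d',\ 0)$ |
| cycle with $d',e'\ge2$ | $(\kappa d+\xi ad/d',\ -\xi be/e')$ |

In the fourth and fifth rows, the cycle is oriented in the direction in which the lone token travels.

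*Proof of Theorem 3.* By Lemma 2.2, it suffices to show that the stabilizer on $K$ has basis $(d,-e),(I_K,J_K)$.

In the first two rows nothing moves, and the stabilizers are $d\mathbb Z\times\mathbb Z$ and $\mathbb Z\times e\mathbb Z$. The third row follows from Section 3. The last row is Proposition 4.3.

Consider a cycle with one stone $i$. After an exchange, the hole ahead of the stone is tested before the hole behind it. So the stone always travels in one direction and meets the holes in cyclic order. Its successive moves are events $(i,g(y))$, where $g$ is as in Section 4.3.

An element of the stabilizer has first coordinate divisible by $d$. Modulo $(d,-e)$ it therefore has the form $(0,J)$. Such an element fixes the trajectory exactly when $g(\cdot+k)=g+J$ for some $k\in m\mathbb Z$. Since $\operatorname{per}\delta$ divides $e'=m-1$, the least positive $k$ is $m\operatorname{per}\delta$. Then $J=kbe/e'$, which is the fourth row. The fifth row is symmetric. ∎

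The same table determines all broken promotions. For $\varnothing\ne S\subsetneq\mathbb Z/n$, let $\operatorname{Bro}_S$ be the product of the $\tau_i$ with $i\in S$, with $\tau_i$ applied before $\tau_{i+1}$ when both occur. Theorems 1.4 and 1.5 of [DMT] treat $\operatorname{cyc}\operatorname{Bro}_S$ on a path for two families of sets $S$.

**Corollary 5.1.** Let $G$ have maximum degree at most two, and let $S$ be any subset of size $e$. Then $\operatorname{cyc}\operatorname{Bro}_S$ is conjugate to the action of $(1,0)$. Its orbit sizes are $\operatorname{lcm}_K\bigl(|eI_K+dJ_K|/\gcd(e,J_K)\bigr)$.

*Proof.* If $i\in S$ and $i-1\notin S$, then
$$\tau_i(\operatorname{cyc}\operatorname{Bro}_S)\tau_i=\operatorname{cyc}\tau_{i-1}\operatorname{Bro}_{S\setminus\{i\}}=\operatorname{cyc}\operatorname{Bro}_{(S\setminus\{i\})\cup\{i-1\}}.$$
These moves connect all $e$-subsets, so we may take $S=\{d,\dots,n-1\}$. Now apply Proposition 2.1 and Lemma 2.2. ∎

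## 6. Type D

Assume $G=D_n$, $n\ge5$ and $2\le d\le e$. In particular, $e\ge3$. Call vertices $1$ and $2$ the *prongs*.

### 6.1. Reduction to $M$

Rank the stones by the order of the vertices they occupy, and rank the holes in the same way. Only an exchange along $\{1,3\}$ can change ranks, and it can only interchange ranks $1$ and $2$. Thus the names at ranks $\ge3$ are invariant. Fixing them divides the placements into $d!\,e!/4$ invariant *sectors*.

**Proposition 6.1.** On each sector, $\Phi$ is conjugate to two copies of $M$.

*Proof.* **Step 1: retiming.** Renumber the stones, keeping their phases, so that the stone of rank $x\ge3$ is called $x$. Call the other two $1$ and $2$. If $d\ge3$, choose these two names so that the phases of $1,2,3$ occur in that cyclic order. Do the same for the holes.

Among tokens of either kind, rivals are joined in the graph formed by the triangle on $\{1,2,3\}$ and the path $3,4,\dots$. We can therefore deform the phases admissibly to $\alpha_x=x\varepsilon$ and $\beta_y=y\varepsilon$. By Lemma 2.3, $\Phi$ is conjugate to the product of all $t_{xy}$ along any linear extension of $[d]\times[e]$. Write this product as $QF$, where
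$$F=t_{22}t_{21}t_{12}t_{11}.$$

**Step 2: localizing.** Write $\mathsf{A,B,C}$ for stones $1,2,3$, and $\mathsf{a,b,c}$ for holes $1,2,3$. Define the following involutions:

- for $v\ge4$, $r_v$ exchanges the tokens on $v-1$ and $v$ if they are of different kinds;
- $k_1$ exchanges the tokens on $3$ and $4$ if they are $\{\mathsf C,\mathsf a\}$ or $\{\mathsf A,\mathsf c\}$;
- $k_2$ exchanges the tokens on $3$ and $4$ if they are $\{\mathsf C,\mathsf b\}$ or $\{\mathsf B,\mathsf c\}$.

The factors of $Q$ act only along the path $3,\dots,n$. They preserve the ranks and the contents of the prongs. Fix these data, and let $r_{x,y}$ be the test along this path between the stone of rank $x$ and the hole of rank $y$. As in Lemma 3.1, two such tests commute unless their indices are neighbors in the grid, and $r_v=\prod_{x+y=v}r_{x,y}$. Up to interchanging stones and holes, there are three cases.

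(i) The prongs hold a stone and a hole. Then $Q=r_n\cdots r_5$, and $k_1,k_2$ act trivially.

(ii) The prongs hold stones, and $\mathsf a$ precedes $\mathsf b$. Then $Q=r_n\cdots r_5r_4$. Here $k_1=r_4$, and $k_2$ acts trivially.

(iii) The prongs hold stones, and $\mathsf b$ precedes $\mathsf a$. Here $k_2=r_4$, and $k_1$ acts trivially. Put $U_y=r_{d,y}\cdots r_{3,y}$ and $W=r_{d,1}\cdots r_{4,1}$, with empty products equal to the identity. Then $U_1=Wr_4$, and
$$Q=U_e\cdots U_3U_1U_2=U_1(U_e\cdots U_1)U_1^{-1}=W\,r_4\,(r_n\cdots r_5)\,W^{-1}.$$

Define $W$ symmetrically in the version of (iii) with holes on the prongs, and as the identity in all other cases. On the whole sector we then have
$$Q=Wk_2(r_n\cdots r_5)k_1W^{-1}.$$
The map $W$ moves only placements in which vertices $1,2,3$ hold tokens of one kind, and $F$ fixes all such placements. So $W$ commutes with $F$. Hence $QF$ is conjugate to
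$$\Phi_1=(r_n\cdots r_5)\,k_1Fk_2 .$$
The factor $k_1Fk_2$ acts only on vertices $1,\dots,4$. The factor $r_n\cdots r_5$ preserves ranks and moves the fourth letter of the pattern to the end.

**Step 3: encoding.** Define a placement $E(w,\eta)$ in the sector as follows. A vertex $v\ge4$ holds a stone exactly when $w_v=1$. The table gives the tokens on vertices $1,2,3$. A token in parentheses is the first token of the other kind.

| $w_1w_2w_3$ | 111 | 011 | 110 | 101 | 000 | 100 | 001 | 010 |
|---|---|---|---|---|---|---|---|---|
| $\eta=0$ | ABC (a) | AaB | ABa | aBA | abc (B) | abB | Bba | aBb |
| $\eta=1$ | BAC (b) | BAb | BbA | bAB | bac (A) | Aab | baA | bAa |

Each placement in the sector occurs exactly once, either as some $E(w,\eta)$ or as its image under swapping the prongs. That swap commutes with $\Phi_1$. It remains to prove $\Phi_1E=EM$.

The next table gives the effect of $k_1Fk_2$ on vertices $1,\dots,4$. Recall that $F$ tests the pairs $\mathsf{Aa},\mathsf{Ab},\mathsf{Ba},\mathsf{Bb}$ in that order.

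| $w_1w_2w_3,\ \eta$ | $w_4=1$ | $w_4=0$ |
|---|---|---|
| 111, 0 | unchanged | ABCa → ABaC |
| 011, 0 | AaBC → ABCa | AaBb → ABab |
| 110, 0 | ABaC → aBAC | ABab → abBA |
| 101, 0 | aBAC → AaBC | aBAb → AabB † |
| 111, 1 | unchanged | BACb → BbAC |
| 011, 1 | BAbC → BACb | BAba → BbAa |
| 110, 1 | BbAC → bABC | BbAa → aBbA † |
| 101, 1 | bABC → BAbC | bABa → bAaB |

In every entry, the fourth token of the result has kind $w_1$. The first three tokens encode $(w_2w_3w_4,\eta)$, except that $w_2,w_3,\eta$ are complemented in the two entries marked †. This is the rule defining $M$.

The remaining eight rows follow by interchanging stones with holes and swapping the prongs. This symmetry complements $w$ and $\eta$, and it preserves both rules. ∎

*Proof of Theorem 4(a).* Suppose $(I,J)$ fixes a trajectory. The name of the third hole is invariant, so $e\mid J$. If $d\ge3$, then likewise $d\mid I$.

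If $d=2$, fix a proper two-coloring of $D_n$. Multiply the sign of the placement, viewed as a permutation, by $(-1)^s$, where $s$ is the number of stones in the first color class. Every exchange preserves this product, whereas interchanging the two stone names reverses it. Hence $I$ is even.

So every stabilizer lies in $d\mathbb Z\times e\mathbb Z$. Next, $M$ lowers $\eta+\sum_v vw_v$ by $d$ modulo $n$. Thus $n\mid dP$ for every $M$-orbit size $P$. By Proposition 6.1, $\Phi$ consists of $d!\,e!/2$ copies of $M$. Lemma 2.2 now gives the sizes $deP/n$ and the stated multiplicities. ∎

### 6.2. Orbits of $M$

Regard $w$ as a stationary cyclic word, scanned by a pointer that examines positions $t,t+1$ at time $t$. When $\eta=0$, the pointer performs the next available move of a $1$ to the left. When $\eta=1$, it performs the next available move to the right. Each move changes $\eta$.

Let a $1$ be at distances $g$ and $g'$ from the previous and next $1$. It has a left move exactly when
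$$(g=2\text{ and }g'\ge2)\quad\text{or}\quad(g\ge3\text{ and }g'=1).$$
The condition for a right move is the mirror image.

After a move, its reverse is available at the same place. Call a move *forcing* if its reverse is then the only available move in the opposite direction. If an orbit contains moves and all of them are forcing, then left and right moves alternate at intervals of $n$. Such an orbit has size $2n$. On an orbit without moves, $M$ is rotation.

*Proof of (b).* There are $2n$ words in which the two ones are at distance $1$ or $2$. Each has exactly one left move and one right move. The corresponding $4n$ states form two orbits of size $2n$.

All other words have no moves. They give $2\lfloor(n-5)/2\rfloor$ orbits of size $n$, and two orbits of size $n/2$ if $n$ is even. Apply (a). ∎

*Proof of (c).* Classify words by their cyclic triple of distances, writing $*$ for any distance $\ge3$. Since $n\ge7$, at least one distance is $\ge3$.

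| distances | $(*,*,*)$ | $(1,*,*)$, $(2,*,*)$, $(1,1,*)$ | $(2,2,*)$ | $(1,2,*)$ | $(2,1,*)$ |
|---|---|---|---|---|---|
| left moves | 0 | 1 | 2 | 2 | 0 |
| right moves | 0 | 1 | 2 | 0 | 2 |

There are $\frac n3\binom{n-7}2$ words of the first type, and they never move for either value of $\eta$. Each of the last two types gives one further orbit without moves, of size $n$. Altogether, the orbits without moves are $2+2\lfloor\frac13\binom{n-7}2\rfloor$ orbits of size $n$, together with two orbits of size $n/3$ if $3\mid n$.

Up to rotation, exactly eight moves are not forcing. Four arrive at $(2,2,*)$, and two arrive at each of $(1,2,*)$ and $(2,1,*)$. All eight occur in the following two orbits. We list the positions of the ones and write the time of each move above its arrow.
$$135\xrightarrow{2}125\xrightarrow{n+2}135\xrightarrow{n+4}134\xrightarrow{2n+1}234\xrightarrow{3n+1}134\xrightarrow{3n+4}135\xrightarrow{4n+2}\cdots$$
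$$135\xrightarrow{1}235\xrightarrow{4}234\xrightarrow{n+4}235\xrightarrow{2n+1}135\xrightarrow{2n+3}145\xrightarrow{3n+3}135\xrightarrow{4n+1}\cdots$$
These orbits are distinct, because only the first contains the type $(2,1,*)$. Each has size exactly $4n$, because a waiting time of $2$ between moves occurs only once in $4n$ steps.

The number of remaining states is
$$2\binom n3-\frac{2n}3\binom{n-7}2-2n-8n=4n(n-7).$$
They form $2(n-7)$ orbits of size $2n$. Apply (a). ∎

*Proof of (d).* Let $k\ge1$ with $4k\le d$. Choose a cyclic word with $2k$ runs, each of length at least $4$. At each of the $2k$ boundaries between runs there is a pair of unequal letters.

Whichever of these pairs are reversed, the conditions $w_t\ne w_{t+1}$ and $w_{t-1}\ne w_{t+2}$ hold together exactly at these $2k$ places. At each such place, the rule exchanges the values of $w_{t+1}$ and $\eta$, and keeps $w_t=1-w_{t+1}$.

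Hence $M^n$ cyclically permutes $2k+1$ freely chosen bits, and its order is divisible by $2k+1$. Since $T^{de}=\Phi^n$, the order of $T$ is also divisible by $2k+1$. ∎
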